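\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ran}{\mathrm{Rep}_A^n}
\newcommand{\han}{\mathrm{Hilb}_A^n}
\newcommand{\uan}{\mathrm{U}_A^n}
\newcommand{\git}{/\!\!/}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Two degenerations detect the singularities of the Nori-Hilbert scheme of a $2$-Calabi-Yau algebra}
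\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finitely generated $2$-Calabi-Yau algebra over an algebraically closed field of characteristic zero. Bocklandt, Galluzzi and Vaccarino showed, under a dimension hypothesis, that the component of the Nori-Hilbert scheme through a simple representation is smooth exactly when it consists of simple representations. We give a short proof, based on one exact sequence and two elementary degenerations of modules. It needs no local model of the representation scheme, and it shows that the dimension hypothesis can be dropped. The theorems on surface groups and preprojective algebras follow as special cases.
\end{abstract}

\section{Introduction}\label{intro}
Let $k$ be an algebraically closed field of characteristic zero. The left ideals of codimension $n$ in a finitely generated $k$-algebra $A$ are the points of the Nori-Hilbert scheme $\han$. Each such ideal $I$ carries a representation, the cyclic module $A/I$.

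For the coordinate ring of a smooth affine surface, $\han$ is smooth by Fogarty's theorem \cite{Fo}. Bocklandt, Galluzzi and Vaccarino \cite{BGV} discovered that noncommutative $2$-Calabi-Yau ($2$-CY) algebras behave very differently. For the two basic families their results are as follows.

\begin{theorem}\label{surface}
Let $A_g$ be the group algebra of a closed orientable surface group of genus $g>1$. Then $\Hilb^n_{A_g}$ is irreducible and has dimension $(2g-2)n^2+n+1$. It is smooth for $n=1$ and singular for $n>1$.
\end{theorem}

\begin{theorem}\label{preproj}
Let $Q$ be a connected non-Dynkin quiver, and let $\alpha$ be the dimension vector of a simple module over the preprojective algebra $\Pi(Q)$. Then $\Hilb^\alpha_{\Pi(Q)}$ is irreducible and has dimension
\[
1+2\sum_{a\in Q_1}\alpha_{h(a)}\alpha_{t(a)}+\sum_{i\in Q_0}(\alpha_i-2\alpha_i^2).
\]
It is smooth exactly when $\alpha$ is supported at one vertex and equals $1$ there.
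\end{theorem}

We will deduce both from the following general statement.

\begin{theorem}\label{main}
For a simple $n$-dimensional representation $\rho$ of a finitely generated $2$-CY algebra $A$, the following are equivalent:
\begin{enumerate}
\item[(a)] the component of $\rho$ in $\han$ is smooth;
\item[(b)] the component of $\rho$ in $\han$ consists of simple representations;
\item[(c)] the component of $\rho$ in $\ran$ consists of simple representations;
\item[(d)] the component of $\rho$ in $\ran\git\GL_n$ consists of simple representations.
\end{enumerate}
\end{theorem}

Components may be taken to be connected or irreducible. As in the proofs of \cite{BGV}, condition (a) means that the scheme $\han$ is smooth at every point of the component.

Theorem \ref{main} is \cite[Theorem 1.3]{BGV} without the hypothesis that the component in $\ran\git\GL_n$ has dimension greater than $2$. The proof in \cite{BGV} is the only earlier one we know. It uses $A_\infty$-deformation theory, Koszul duality and Van den Bergh's structure theory of complete Calabi-Yau algebras to model $\ran$ near a semisimple point on a preprojective algebra. (For later developments of this local model see \cite{Da,KS}.) An induction over local quivers, resting on Crawley-Boevey's classification of the dimension vectors of simple modules, then yields a cyclic semisimple module which is not simple. In dimension $2$ such a module need not exist, and this is the reason for the hypothesis.

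Our main observation is that a singular point is easy to find once it is no longer required to be semisimple. Call $M$ a \emph{brick} if $\End_A(M)=k$, and consider an irreducible component of $\ran$ containing both a simple and a non-simple module. The argument has three steps.
\begin{enumerate}
\item Along a curve joining the two modules, the lattice generated by a suitable vector specializes to a cyclic non-simple module $M$.
\item If $S\subset M$ is a simple submodule, then either $M$ or $S\oplus M/S$ is cyclic and not a brick.
\item The smooth points of $\ran$ on the component are exactly the bricks.
\end{enumerate}
The first two steps hold for every finitely generated algebra.

Several ingredients have well-known antecedents. The change of lattice in step 1 is in the spirit of Ribet's lemma \cite{Ri}, and that step could also be deduced from the projectivity of the noncommutative Hilbert-Chow morphism \cite{GV,Re}. Step 2 uses the argument of Goursat's lemma. The tangent space count in step 3 is that of \cite[Theorem 5.2]{BGV}, which follows Geiss and de la Pe\~na \cite{GP}. We reprove it, without the extra assumption on the resolution made there, from the top degree case of Van den Bergh's duality \cite{VdB2}. The use of the trace to obtain smoothness at bricks is modelled on Mukai's theorem on simple sheaves \cite{Muk}.

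After fixing notation in section \ref{not}, we recall in section \ref{nhs} how $\han$ is related to $\ran$ and carry out the first two steps. Section \ref{cy} derives the exact sequence through which the Calabi-Yau condition enters. Section \ref{local} contains the third step, the proofs of the theorems and two examples.

\section{Notations}\label{not}
The following conventions hold throughout.
\begin{itemize}
\item $A$ is a nonzero finitely generated associative $k$-algebra with unit, and $n\geq 1$.
\item Modules are left modules, and $A$-bimodules are regarded as modules over $A^e=A\otimes A^{\mathrm{op}}$.
\item For a bimodule $E$, $\Der(A,E)$ is the space of $k$-linear derivations, and $[A,E]$ is the span of the elements $ae-ea$ with $a\in A$, $e\in E$.
\item Points of schemes are $k$-points unless we say otherwise.
\item A quiver $Q$ is finite, with vertices $Q_0$, arrows $Q_1$, and head and tail maps $h,t$. For a dimension vector $\alpha$ we put $|\alpha|=\sum_i\alpha_i$, $\alpha\cdot\alpha=\sum_i\alpha_i^2$ and $\GL_\alpha=\prod_i\GL_{\alpha_i}$.
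\end{itemize}

\section{Nori-Hilbert schemes}\label{nhs}
No Calabi-Yau condition is imposed in this section.

\subsection{Definitions}\label{defs}
The \emph{representation scheme} $\ran=\mathrm{Spec}\,R$ is the affine scheme of finite type whose points with values in a commutative $k$-algebra $B$ are the algebra homomorphisms $A\to\Mat_n(B)$, see \cite[Ch.~4]{Pr}. The identity of $R$ corresponds to the universal representation $\pi:A\to\Mat_n(R)$.

The orbits of $\GL_n$, acting by conjugation, are the isomorphism classes of $n$-dimensional modules. Since $\GL_n$ is connected, it preserves each irreducible component $X$, so the notation $M\in X$ makes sense for an abstract module $M$. The quotient map
\[
\phi:\ran\longrightarrow\ran\git\GL_n
\]
is surjective and takes closed stable subsets to closed subsets. Two modules have the same image exactly when they have the same composition factors \cite{Ar}.

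The $B$-points of the \emph{Nori-Hilbert scheme} $\han$ are the left ideals $I\subset A\otimes B$ whose quotient is projective of rank $n$ over $B$, see \cite{VdB1}. If $A$ is a quotient of a path algebra and $|\alpha|=n$, the ideals whose quotient has dimension vector $\alpha$ form an open and closed subscheme $\Hilb^\alpha_A$.

\begin{lemma}\label{transfer}
\begin{enumerate}
\item $\han$ is smooth at $I$ if and only if $\ran$ is smooth at $A/I$.
\item The irreducible components of $\han$ are the sets
\[
H_X=\{I : A/I\in X\},
\]
where $X$ runs over the irreducible components of $\ran$ which contain a cyclic module. Moreover $\dim H_X=\dim X+n-n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\uan\subset\ran\times\mathbb A^n$ be the open subscheme of pairs formed by a representation and a vector generating it. A $B$-point of $\uan$ is the same as a $B$-point $I$ of $\han$ together with a basis of $(A\otimes B)/I$, the vector being the class of $1$. Hence $q:\uan\to\han$ is the frame bundle of a vector bundle of rank $n$.

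Both $q$ and the projection $\uan\to\ran$ are smooth morphisms, which gives (1). The irreducible components of $\uan$ are the nonempty sets $\uan\cap(X\times\mathbb A^n)=q^{-1}(H_X)$. This gives (2), because $q$ is Zariski locally trivial with irreducible fibre $\GL_n$.
\end{proof}

\subsection{Degenerations to cyclic modules}
Fix an irreducible component $X$ of $\ran$.

\begin{lemma}\label{lattice}
If $X$ contains a simple representation $\rho$ and a non-simple representation $\sigma$, then it contains a cyclic module which is not simple.
\end{lemma}

\begin{proof}
Choose $v\in k^n$ with $0\neq\sigma(A)v\neq k^n$. Since $\rho$ is simple, there are $a_1,\dots,a_n\in A$ such that the vectors $\rho(a_i)v$ form a basis of $k^n$.

Any two points of an irreducible variety lie on an irreducible curve \cite[\S 6]{Mum}. Take such a curve in $X$ through $\rho$ and $\sigma$, and let $\cO$ be the local ring of its normalization at a point above $\sigma$. It is a discrete valuation ring with residue field $k$. Let $t$ be a uniformizer and $K$ the fraction field. The curve gives a representation $\tau:A\to\Mat_n(\cO)$ which reduces to $\sigma$ modulo $t$. Put
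\[
L=\text{the $\cO$-span of }\tau(A)v\text{ in }\cO^n,\qquad M=L/tL.
\]
The determinant of $\tau(a_1)v,\dots,\tau(a_n)v$ is a function on the curve which does not vanish at $\rho$, so it is a nonzero element of $\cO$. Therefore $L$ is free of rank $n$, and $M$ is an $n$-dimensional $A$-module generated by the class of $v$. The inclusion $L\subset\cO^n$ induces a surjection of $M$ onto $\sigma(A)v$, a nonzero module of dimension less than $n$. So $M$ is not simple.

In an $\cO$-basis of $L$, the algebra $A$ acts by $g^{-1}\tau g$ for some $g\in\GL_n(K)$. This defines a morphism $\mathrm{Spec}\,\cO\to\ran$ sending the closed point to $M$. The generic point is sent into $X$, because $X$ is $\GL_n$-stable. As $X$ is closed, $M\in X$.
\end{proof}

\begin{lemma}\label{split}
If $X$ contains a cyclic module $M$ which is not simple, then it contains a cyclic module which is not a brick.
\end{lemma}

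\begin{proof}
Let $S\subset M$ be a simple submodule. The quotient $N=M/S$ is nonzero and cyclic. If there is a nonzero homomorphism $N\to S$, the composite
\[
M\twoheadrightarrow N\longrightarrow S\hookrightarrow M
\]
is neither zero nor invertible, and $M$ itself is the required module.

Suppose instead that $\Hom_A(N,S)=0$. Pick $0\neq s\in S$ and a generator $w$ of $N$, and let $G\subset S\oplus N$ be the submodule generated by $(s,w)$. It projects onto $N$. If $G\cap S$ were zero, $G$ would be the graph of a homomorphism $N\to S$ sending $w$ to $s$, which is impossible. Since $S$ is simple we get $S\subset G$, and hence $G=S\oplus N$. So $S\oplus N$ is cyclic, and being decomposable it is not a brick.

It remains to see that $S\oplus N\in X$. In a basis adapted to $S$, the action on $M$ is block upper triangular. Multiplying the off-diagonal block by $c\in k$ defines a morphism $\mathbb A^1\to\ran$ whose value is isomorphic to $M$ for $c\neq0$ and to $S\oplus N$ for $c=0$. As $X$ is closed and stable, it contains $S\oplus N$.
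\end{proof}

\section{Calabi-Yau algebras}\label{cy}

\begin{definition}[{\cite[Definition 3.2.3]{Gi}}]
The algebra $A$ is \emph{$2$-CY} if it has a finite resolution by finitely generated projective bimodules, $\Ext^i_{A^e}(A,A^e)=0$ for $i\neq2$, and $\Ext^2_{A^e}(A,A^e)\cong A$ as bimodules.
\end{definition}

\begin{examples}\label{cyex}
\begin{enumerate}
\item The group algebra $A_g$ of
\[
\Big\langle x_1,y_1,\dots,x_g,y_g \ \Big|\ \prod_i x_iy_ix_i^{-1}y_i^{-1}=1\Big\rangle
\]
is $2$-CY for $g\geq1$. This is due to Kontsevich, see \cite[Corollary 6.1.4]{Gi}.
\item Let $\overline Q$ be obtained from $Q$ by adding a reverse arrow $a^*$ for every arrow $a$, and let $e_i$ be the trivial path at $i$. For $\lambda\in k^{Q_0}$ put
\[
\Pi^\lambda(Q)=k\overline Q\Big/\Big(\sum_{a\in Q_1}(aa^*-a^*a)-\sum_{i\in Q_0}\lambda_ie_i\Big),
\qquad \Pi(Q)=\Pi^0(Q).
\]
These algebras are $2$-CY when $Q$ is connected and non-Dynkin, see \cite[Theorem 1.1]{CBK} and the references there.
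\end{enumerate}
\end{examples}

The next lemma is all that we use of the Calabi-Yau condition.

\begin{lemma}\label{sequence}
If $A$ is $2$-CY, there is a homomorphism $P_2\to P_1$ of finitely generated projective bimodules which gives an exact sequence
\[
0\to\Der(A,E)\to\Hom_{A^e}(P_1,E)\to\Hom_{A^e}(P_2,E)\to E/[A,E]\to0,
\]
natural in the bimodule $E$.
\end{lemma}

\begin{proof}
Let $d$ be the projective dimension of $A$ over $A^e$, and take a resolution of length $d$ by finitely generated projectives. Each term $P$ satisfies $\Hom_{A^e}(P,E)=\Hom_{A^e}(P,A^e)\otimes_{A^e}E$, so right exactness of the tensor product gives
\[
\Ext^d_{A^e}(A,E)\cong\Ext^d_{A^e}(A,A^e)\otimes_{A^e}E.
\]
The left side is nonzero for some $E$. Hence $d=2$, and
\[
\Ext^2_{A^e}(A,E)\cong A\otimes_{A^e}E=E/[A,E].
\]

Let $J$ be the kernel of the multiplication $A\otimes A\to A$. Then $\Hom_{A^e}(J,E)=\Der(A,E)$ and $\Ext^1_{A^e}(J,E)=\Ext^2_{A^e}(A,E)$. The bimodule $J$ is generated by the elements $x\otimes1-1\otimes x$, for $x$ in a finite generating set of $A$. So there is an exact sequence
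\[
0\to P_2\to P_1\to J\to0
\]
with $P_1$ free of finite rank. By Schanuel's lemma, comparison with the above resolution of length $2$ shows that $P_2$ is finitely generated and projective. Now apply $\Hom_{A^e}(-,E)$.
\end{proof}

\section{Local geometry}\label{local}
We use the standard criterion that, in characteristic zero, a $k$-scheme of finite type is smooth if its sheaf of K\"ahler differentials is locally free \cite[Tag 04QN]{St}. The scheme need not be assumed reduced.

\begin{theorem}\label{tangent}
Let $A$ be $2$-CY.
\begin{enumerate}
\item The function $M\mapsto\dim T_M\ran-\dim\End_A(M)$ is locally constant on $\ran$.
\item $\ran$ is smooth at every brick.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that $\ran=\mathrm{Spec}\,R$. For an $R$-module $W$, the universal representation $\pi$ makes $\Mat_n(W)$ an $A$-bimodule. Put
\[
C^i=\Hom_{A^e}(P_i,\Mat_n(R))\qquad(i=1,2),
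\]
and let $\partial:C^1\to C^2$ be induced by $P_2\to P_1$. Since $P_i$ is a summand of a free bimodule of finite rank, $C^i$ is a finitely generated projective $R$-module, and $C^i\otimes_RW=\Hom_{A^e}(P_i,\Mat_n(W))$.

Consider the ring $R\oplus W$ with $W^2=0$. By the universal property of $R$, homomorphisms $R\to R\oplus W$ lifting the identity correspond to representations $A\to\Mat_n(R\oplus W)$ lifting $\pi$. In other words, $\Hom_R(\Omega_{R/k},W)=\Der(A,\Mat_n(W))$. Lemma \ref{sequence} now gives an exact sequence, natural in $W$,
\begin{equation}\label{four}
0\to\Hom_R(\Omega_{R/k},W)\to C^1\otimes_RW\xrightarrow{\partial\otimes1}C^2\otimes_RW\to\frac{\Mat_n(W)}{[A,\Mat_n(W)]}\to0.
\end{equation}

(1) Take for $W$ the residue field $k_M$ of a point $M$. The first term of \eqref{four} is then $T_M\ran$. The identity $\tr([a,x]f)=\tr(x[f,a])$ shows that the orthogonal of $[A,\Mat_n(k_M)]$ for the trace form is $\End_A(M)$. So the last term is dual to $\End_A(M)$, and
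\[
\dim T_M\ran-\dim\End_A(M)=\mathrm{rank}_M\,C^1-\mathrm{rank}_M\,C^2.
\]
The right side is locally constant.

(2) By \eqref{four} with $W=R$, the cokernel of $\partial$ is $D=\Mat_n(R)/[A,\Mat_n(R)]$. The trace induces a surjection $D\to R$, so $D\cong R\oplus D'$. If $M$ is a brick, then $D\otimes_Rk_M\cong\End_A(M)^*$ has dimension one. By Nakayama's lemma $D'$ vanishes on an affine neighbourhood of $M$, to which we now restrict.

As the cokernel of $\partial$ is free, its image is a direct summand of $C^2$. The image is thus projective, so $Z=\ker\partial$ is a direct summand of $C^1$. These two splittings give $\ker(\partial\otimes1)=Z\otimes W=\Hom(Z^*,W)$, naturally in $W$. By \eqref{four} and Yoneda's lemma, the module of differentials on this neighbourhood is the projective module $Z^*$. So the neighbourhood is smooth.
\end{proof}

\begin{corollary}\label{locus}
Let $A$ be $2$-CY, and let $X$ be an irreducible component of $\ran$ containing a brick. Then $\ran$ is smooth at $M\in X$ if and only if $M$ is a brick, and $\han$ is smooth at $I\in H_X$ if and only if $A/I$ is a brick.
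\end{corollary}

\begin{proof}
Bricks are smooth points by Theorem \ref{tangent}(2). At every smooth point of $\ran$ lying on $X$, the tangent space has dimension $\dim X$. By Theorem \ref{tangent}(1), the endomorphism algebras at all these points have the same dimension. One of the points is a brick, so all of them are. The statement on $\han$ follows from Lemma \ref{transfer}(1).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Schur's lemma $\rho$ is a brick. It is therefore a smooth point of $\ran$ and lies on a unique irreducible component $X$. Since $\rho$ is cyclic, Lemma \ref{transfer} shows that $H_X$ is the unique irreducible component of $\han$ containing an ideal with quotient $\rho$. Likewise $\phi(X)$ is the unique irreducible component of $\ran\git\GL_n$ through $\phi(\rho)$. Indeed, each irreducible component of the quotient is the image of one of $\ran$, and the fibre of $\phi$ through a simple module is its orbit.

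Suppose that every module in $X$ is simple. By Corollary \ref{locus}, $\ran$ is smooth along $X$ and $\han$ is smooth along $H_X$. In particular $X$ and $H_X$ meet no other irreducible components. Neither does $\phi(X)$, because $\phi^{-1}(\phi(X))=X$. So all three are also connected components, and (a)--(d) hold.

Suppose that $X$ contains a module which is not simple. By Lemmas \ref{lattice} and \ref{split}, there is $I\in H_X$ such that $A/I$ is not a brick. Then $A/I$ is not simple, and $\han$ is singular at $I$ by Corollary \ref{locus}. So (a)--(d) all fail, both for the irreducible components and for the connected components containing them. \qed

\subsection{Proof of Theorem \ref{surface}}
Like \cite{BGV}, we take irreducibility and dimension from the theorem of Rapinchuk, Benyash-Krivetz and Chernousov \cite{RBC}: for $g>1$, $\Rep^n_{A_g}$ is irreducible of dimension $(2g-1)n^2+1$.

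Send $x_1$ to a diagonal matrix with distinct nonzero entries, $x_2$ to the permutation matrix of an $n$-cycle, and the other generators to the identity. This is a simple, hence cyclic, representation. By Lemma \ref{transfer}, $\Hilb^n_{A_g}$ is irreducible of dimension $(2g-2)n^2+n+1$.

For $n=1$ every representation is simple. For $n>1$ the trivial representation on $k^n$ is not. The equivalence of (a) and (c) in Theorem \ref{main} finishes the proof. \qed

\subsection{Proof of Theorem \ref{preproj}}
Let $\Rep^\alpha_{\Pi(Q)}$ be the scheme of representations with the space $k^{\alpha_i}$ at the vertex $i$, and put
\[
p(\alpha)=1-\alpha\cdot\alpha+\sum_{a\in Q_1}\alpha_{h(a)}\alpha_{t(a)}.
\]
Again like \cite{BGV}, we take irreducibility and dimension from Crawley-Boevey \cite[Theorem 1.2]{CB}: if $\Rep^\alpha_{\Pi(Q)}$ contains a simple module, it is irreducible of dimension $\alpha\cdot\alpha-1+2p(\alpha)$.

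Let $n=|\alpha|$. The modules of dimension vector $\alpha$ form the open and closed subscheme $X=\GL_n\times^{\GL_\alpha}\Rep^\alpha_{\Pi(Q)}$ of $\Rep^n_{\Pi(Q)}$, which is thus irreducible of dimension $n^2-1+2p(\alpha)$. By Lemma \ref{transfer}, $\Hilb^\alpha_{\Pi(Q)}=H_X$ is irreducible of dimension $n-1+2p(\alpha)$. This is the stated number.

For $n=1$ every module in $X$ is simple. For $n>1$ the module on which all arrows act by zero is not. We conclude by Theorem \ref{main}. \qed

\bigskip
We close with two examples concerning the hypotheses of Theorem \ref{main}.

\begin{example}
Let $Q$ be extended Dynkin with minimal positive imaginary root $\delta$, and let $A=\Pi^\lambda(Q)$ with $\lambda\neq0$ and $\lambda\cdot\delta=0$. By \cite[Theorem 1.2]{CB}, $\Rep^\delta_A$ is irreducible, contains simple modules and has a quotient of dimension $2$. So the dimension hypothesis of \cite{BGV} fails.

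The same theorem implies that the dimension vectors of $A$-modules are the sums of positive roots orthogonal to $\lambda$. If $\beta$ is a root with $0<\beta<\delta$, then so is $\delta-\beta$. Hence $\Rep^\delta_A$ contains a non-simple module exactly when $\lambda\cdot\beta=0$ for some such $\beta$. By Theorem \ref{main}, $\Hilb^\delta_A$ is singular for these $\lambda$ and smooth for all others.
\end{example}

\begin{example}
The assumption that the component contains a simple module cannot be removed. For $A=k[x,y]$ and $n>1$ no $n$-dimensional module is simple, yet $\han$ is smooth. This agrees with Theorem \ref{tangent}(1), since $\End_A(A/I)\cong A/I$ has dimension $n$ for every $I\in\han$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ar} M. Artin, \emph{On Azumaya algebras and finite dimensional representations of rings}, J. Algebra \textbf{11} (1969), 532--563.

\bibitem{BGV} R. Bocklandt, F. Galluzzi and F. Vaccarino, \emph{The Nori-Hilbert scheme is not smooth for $2$-Calabi-Yau algebras}, J. Noncommut. Geom. \textbf{10} (2016), 745--774. arXiv:1410.1442.

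\bibitem{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem{CBK} W. Crawley-Boevey and Y. Kimura, \emph{On deformed preprojective algebras}, J. Pure Appl. Algebra \textbf{226} (2022). arXiv:2108.00795.

\bibitem{Da} B. Davison, \emph{Purity and $2$-Calabi-Yau categories}, arXiv:2106.07692.

\bibitem{Fo} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{GV} F. Galluzzi and F. Vaccarino, \emph{Hilbert-Chow morphism for non commutative Hilbert schemes and moduli spaces of linear representations}, arXiv:0808.3753.

\bibitem{GP} C. Geiss and J. A. de la Pe\~na, \emph{On the deformation theory of finite dimensional algebras}, Manuscripta Math. \textbf{88} (1995), 191--208.

\bibitem{Gi} V. Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.

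\bibitem{KS} D. Kaplan and T. Schedler, \emph{Multiplicative preprojective algebras are $2$-Calabi-Yau}, arXiv:1905.12025.

\bibitem{Muk} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{Pr} C. Procesi, \emph{Rings with polynomial identities}, Marcel Dekker, 1973.

\bibitem{RBC} A. S. Rapinchuk, V. V. Benyash-Krivetz and V. I. Chernousov, \emph{Representation varieties of the fundamental groups of compact orientable surfaces}, Israel J. Math. \textbf{93} (1996), 29--71.

\bibitem{Re} M. Reineke, \emph{Cohomology of noncommutative Hilbert schemes}, Algebr. Represent. Theory \textbf{8} (2005), 541--561.

\bibitem{Ri} K. A. Ribet, \emph{A modular construction of unramified $p$-extensions of $\mathbb Q(\mu_p)$}, Invent. Math. \textbf{34} (1976), 151--162.

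\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{VdB1} M. Van den Bergh, \emph{The Brauer-Severi scheme of the trace ring of generic matrices}, in Perspectives in ring theory (Antwerp, 1987), Kluwer, 1988, 333--338.

\bibitem{VdB2} M. Van den Bergh, \emph{A relation between Hochschild homology and cohomology for Gorenstein rings}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1345--1348; erratum, \textbf{130} (2002), 2809--2810.

\end{thebibliography}
\end{document}
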